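# Multilevel quadrature for control-constrained optimal control of random PDEs: log-free bounds and sharp limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nobile and Vanzan approximate the optimal control of a random PDE by combining solutions of sampled control problems on a hierarchy of meshes. Their error theorem excludes control constraints, and its bound exceeds the classical multilevel bound by the number of levels $L$. We remove both restrictions. After a computable linear term is added to each level problem, the classical bound holds for every closed convex admissible set, with $L+1$ convex solves instead of $2L+1$. For the unmodified estimator, we remove the factor $L$ in the unconstrained case and prove an error bound under box constraints. An explicit example shows that the latter bound is sharp. In particular, the Nobile–Vanzan bound extends to nondegenerate box constraints but is false for general ones.

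## 1. Introduction

### 1.1 The problem

Let $U,H$ be separable real Hilbert spaces. Let $K\subset U$ be nonempty, closed and convex, with metric projection $P$. We write $|\cdot|$ for the norm of $U$ and for operator norms, and $IX=\int X(\omega)\,d\mathbb P(\omega)$ for the mean over the random input. Given $\nu>0$ and $y_d\in H$, consider
$$
\min_{v\in K}\ \tfrac12 I\|Tv-y_d\|_H^2+\tfrac\nu2|v|^2. \tag{1}
$$
Here $T(\omega)\in\mathcal L(U,H)$ is the strongly measurable control-to-observation map of a linear random PDE. Its finite element approximation with mesh size $h_\ell$ is $T_\ell(\omega)$. Put
$$
A_\ell=\nu^{-1}T_\ell^*T_\ell,\qquad b_\ell=\nu^{-1}T_\ell^*y_d,\qquad g_\ell(v)=b_\ell-A_\ell v,
$$
and define $A,b,g$ in the same way from $T$. In the notation of [1], $g_\ell(v)$ is the scaled adjoint $\nu^{-1}\Lambda_U^{-1}\mathcal B^\star p_\ell(v)$.

The minimizer $u$ of (1) is characterized by $u=Pz$ and $z=Ig(u)$. We may replace $T$ by $T_\ell$, or $I$ by a quadrature rule $Q$ with positive weights, or both. The resulting minimizers satisfy $u_\bullet=Pz_\bullet$, where
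$$
z_\ell=Ig_\ell(u_\ell),\qquad z_Q=Qg(u_Q),\qquad z_{\ell,Q}=Qg_\ell(u_{\ell,Q}).
$$

Let $Q_0,\dots,Q_L$ be independent random rules with accuracies $\gamma_0,\dots,\gamma_L$. We write $\mathbb E$ for expectation over the rules and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. The **combination estimator** of [1] is
$$
\hat u_L=P\hat z_L,\qquad \hat z_L=z_{0,Q_0}+\sum_{\ell=1}^L\big(z_{\ell,Q_\ell}-z_{\ell-1,Q_\ell}\big). \tag{2}
$$
Our $Q_\ell$ is their $\mathcal Q^{L-\ell}$. Every subproblem is convex, involves one mesh, and may be solved by any optimization method.

### 1.2 Previous results

Let $\alpha$ and $\beta$ be the spatial and mixed convergence rates defined in Section 2, and set
$$
\Sigma_L=\Big(\sum_{\ell=0}^Lh_\ell^{2\beta}\gamma_\ell^2\Big)^{1/2}.
$$
The main theorem of Nobile and Vanzan [1], which builds on [2], states that **if $K=U$**, then
$$
\|\hat u_L-u\|_2^2\le C\big(h_L^{2\alpha}+L\,\Sigma_L^2\big). \tag{3}
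$$
They leave the constrained case open. Their experiments suggest that their key lemma fails under box constraints, although the estimator still performs well. To my knowledge, (3) is the best known bound in this framework.

Single-level error estimates with constraints are known [3]. Multilevel stochastic gradient methods attain multilevel Monte Carlo complexity by a different route [4, 5]. Recent versions allow box constraints [6], or bounded convex admissible sets and entropic risk [7]. These results concern particular first-order iterations with Monte Carlo gradients. Multilevel quasi-Monte Carlo estimation of the gradient is studied in [8]. None of these works bounds the error of (2). The Monte Carlo work exponents are therefore not new for problem (1) itself. The contributions here are error bounds for methods that admit any subproblem solver and general quadrature rules, together with matching lower bounds for (2).

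### 1.3 What is new

Define the **recentred estimator** $v_L$ as follows. Start from $c_0=0$. For $\ell=0,\dots,L$, compute
$$
v_\ell=\operatorname*{argmin}_{v\in K}\ \tfrac12Q_\ell\|T_\ell v-y_d\|_H^2+\tfrac\nu2|v|^2-\nu(c_\ell,v),\qquad Z_\ell=c_\ell+Q_\ell g_\ell(v_\ell), \tag{4}
$$
where $c_\ell=Z_{\ell-1}-Q_\ell g_{\ell-1}(v_{\ell-1})$ for $\ell\ge1$. Equivalently, $Z_0=z_{0,Q_0}$ and
$$
v_\ell=PZ_\ell,\qquad Z_\ell=Z_{\ell-1}+Q_\ell\big[g_\ell(v_\ell)-g_{\ell-1}(v_{\ell-1})\big]. \tag{5}
$$
This is (2) with the same linear term added to both problems of level $\ell$. The term is chosen so that the coarser problem has the known solution $v_{\ell-1}$.

The table lists the root-mean-square bounds proved below, omitting the term $h_L^\alpha$.

| Estimator | Admissible set | Bound in [1] | This paper |
|---|---|---|---|
| recentred | any closed convex set | none | $\Sigma_L$ |
| combination | $K=U$ | $\sqrt L\,\Sigma_L$ | $\Sigma_L$, under (A4) |
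| combination | nondegenerate box | none | $\sum_\ell h_\ell^\beta\gamma_\ell$, sharp |
| combination | box with exponent $\kappa<1$ | none | $\sum_\ell\min(h_\ell^\beta\gamma_\ell^\kappa,\,h_\ell^{\kappa\beta}\gamma_\ell)$, sharp |

Several ingredients have precedents. The linear term in (4) is related to the coarse-grid correction of MG/OPT [9, 10]. Recursion (5) is an implicit, mesh-refining analogue of the SARAH gradient recursion [11]. Section 4.2 uses the replace-one-sample argument of [12]. Level-set conditions like (N$_\kappa$) below are standard in optimal control [13], and the use of a norm gap for the projection comes from semismooth Newton theory [14].

## 2. Assumptions and results

**(A1)** We have $h_0\le1$, and the ratios $h_\ell/h_{\ell-1}$ lie in a compact subset of $(0,1)$.

**(A2)** There are $\alpha>0$ and a random variable $M\ge1$, with all moments finite, such that
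$$
|A|+|b|\le M,\qquad |A_\ell-A|+|b_\ell-b|\le Mh_\ell^\alpha .
$$

**(A3)** The rules come from a fixed family. Each rule $Q$ has positive weights summing to one, is unbiased ($\mathbb E\,QX=IX$ for integrable $X$), and carries a number $\gamma(Q)\in(0,1]$. There are $q>2$ and $0<\beta\le\alpha$ such that, uniformly in $Q$ and $\ell$,
$$
\|(Q-I)g(v)\|_q\le C_v\,\gamma(Q)\quad(v\in U),\qquad
\|(Q-I)[g_\ell(u_\ell)-g(u)]\|_q\le Ch_\ell^\beta\gamma(Q).
$$

The quadrature, finite element and mixed-regularity assumptions of [1, §4] imply (A2) and (A3), with the same $\alpha$ and $\beta$ as in (3). Condition (A1) is geometric refinement, as in the complexity theorem of [1].

Monte Carlo with $N$ samples satisfies $\|(Q-I)X\|_q\le C_qN^{-1/2}(I|X|^q)^{1/q}$ in any separable Hilbert space, by the Marcinkiewicz–Zygmund inequality. For Monte Carlo, (A2) and (7) below therefore imply (A3) with $\gamma=N^{-1/2}$ and $\beta=\alpha$.

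We write $\gamma_\ell=\gamma(Q_\ell)$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ never depend on $L$, on the level, or on the choice of rules.

**Theorem 1 (arbitrary constraints, no factor $L$).**

(a) Under (A1)–(A3), for every nonempty closed convex $K$,
$$
\|v_L-u\|_2^2\lesssim h_L^{2\alpha}+\sum_{\ell=0}^Lh_\ell^{2\beta}\gamma_\ell^2. \tag{6}
$$

(b) Replace the tracking terms $\frac12\|Tv-y_d\|_H^2$ and $\frac12\|T_\ell v-y_d\|_H^2$ by integrable losses $f(v,\omega)$ and $f_\ell(v,\omega)$ that are convex and differentiable in $v$. Put $g=-\nu^{-1}\nabla f$ and $g_\ell=-\nu^{-1}\nabla f_\ell$. Assume (A1). Assume also that, for some $M\ge1$ with all moments finite, $g$ and $g_\ell$ are $M$-Lipschitz and
$$
|g(0)|\le M,\qquad |g_\ell(v)-g(v)|\le Mh_\ell^\alpha(1+|v|).
$$
Then (6) holds for Monte Carlo rules, with $\beta=\alpha$.

For the combination estimator we use further hypotheses. The first is an operator form of mixed regularity. It is not assumed in [1], but for Monte Carlo it follows from (A2).

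**(A4)** $\|(Q-I)[A_\ell-A]v\|_2\lesssim h_\ell^\beta\gamma(Q)|v|$ for all $v\in U$.

For box constraints, let $U=L^2(\mu)$ with $\mu$ finite, and let $K=\{v:\underline u\le v\le\overline u\}$. The bounds are measurable and may be infinite. Write $|\cdot|_1$ and $|\cdot|_\infty$ for the norms of $L^1(\mu)$ and $L^\infty(\mu)$.

**(B)** For all $v$, $Q$ and $\ell$,
$$
|Av|_\infty\le M|v|,\qquad \big\||(Q-I)g(u)|_\infty\big\|_q\lesssim\gamma(Q),\qquad |z_\ell-z|_\infty\lesssim h_\ell^\beta.
$$

**(N$_\kappa$)** For all $t>0$,
$$
\mu\{x:\min(|z(x)-\underline u(x)|,\,|z(x)-\overline u(x)|)\le t\}\le Ct^\kappa.
$$

Here $0<\kappa\le1$, and we call $\kappa=1$ the nondegenerate case. Section 8 discusses these hypotheses. Define
$$
m_\kappa(s,t)=\min(s,t)\max(s,t)^\kappa=\min(st^\kappa,s^\kappa t).
$$

**Theorem 2 (the unmodified estimator).** Assume (A1)–(A3).

(a) If $K=U$ and (A4) holds, then $\|\hat u_L-u\|_2^2\lesssim h_L^{2\alpha}+\Sigma_L^2$.

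(b) For box constraints satisfying (B) and (N$_\kappa$),
$$
\|\hat u_L-u\|_2\lesssim h_L^\alpha+\sum_{\ell=0}^Lm_\kappa(h_\ell^\beta,\gamma_\ell).
$$
For $\kappa=1$ and $L\ge1$, this implies (3) by Cauchy–Schwarz.

**Theorem 3 (sharpness).** For each $\kappa\in(0,1]$ there is a box-constrained elliptic control problem, discretized by linear elements with $h_\ell=2^{-\ell-1}$ and by Monte Carlo with $N_\ell$ samples on level $\ell$, that satisfies (A1)–(A4), (B) and (N$_\kappa$) with $\alpha=\beta=2$ and has the following properties.

(a) If $N_\ell=16^{L-\ell}$, then for large $L$
$$
\|\hat u_L-u\|_2\asymp\sum_{\ell=0}^L m_\kappa(h_\ell^2,\gamma_\ell)\asymp
\begin{cases}2^{-(1+\kappa)L},&\kappa<1,\\ L\,4^{-L},&\kappa=1.\end{cases}
$$

(b) Let $\varepsilon$ be small. If any choice of $L,N_0,\dots,N_L$ gives $\|\hat u_L-u\|_2\le\varepsilon$, then for each fixed cost exponent $d>0$,
$$
\sum_{\ell=0}^L N_\ell h_\ell^{-d}\gtrsim\varepsilon^{-2}+\varepsilon^{-(2+d/2)/(1+\kappa)}+\big(\varepsilon|\log\varepsilon|^{1/2}\big)^{-d/2}.
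$$

In (a) we have $\Sigma_L\asymp\sqrt L\,4^{-L}$. Thus (3) is false for every $\kappa<1$, and for $\kappa=1$ its factor $L$ is necessary for the combination estimator. On the same problems, the recentred estimator has error $O(\sqrt L\,4^{-L})$.

As $\kappa\to0$, the exponent in (b) tends to the single-level exponent $2+d/2$. No choice of sample sizes can therefore repair (2) for general constraints.

## 3. Three lemmas

Jensen's inequality and unbiasedness give $\|QM\|_p\le(IM^p)^{1/p}$ for all $p\ge1$. By Hölder's inequality, multiplication by a fixed power of $QM$ is therefore bounded from $L^p$ to $L^{p'}$ whenever $1\le p'<p$, uniformly in $Q$. We use this without further comment.

**Lemma 4 (stability).** Let $-G:U\to U$ be monotone. Suppose that $\zeta-G(P\zeta)=c$ and $\zeta'-G(P\zeta')=c'$. Then $|P\zeta-P\zeta'|\le|c-c'|$. If $G$ is $\Lambda$-Lipschitz, then also $|\zeta-\zeta'|\le(1+\Lambda)|c-c'|$.

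*Proof.* Firm nonexpansiveness of $P$ and monotonicity give
$$
|P\zeta-P\zeta'|^2\le(\zeta-\zeta',P\zeta-P\zeta')\le(c-c',P\zeta-P\zeta').
$$
The second claim follows by subtracting the two equations. ∎

Apply the lemma with $G=Ig_\ell$, $G=Qg$ and $G=Qg_0$. The respective residuals are $I[g_\ell(u)-g(u)]$, $(Q-I)g(u)$ and $(Q-I)g_0(u_0)$. Hence, for $2\le p<q$,
$$
|u_\ell-u|\le|z_\ell-z|\lesssim h_\ell^\alpha,\qquad
\|z_Q-z\|_p+\|z_{0,Q}-z_0\|_p\lesssim\gamma(Q). \tag{7}
$$

The next lemma gains a small factor in an expectation, even when the vector depends on the rule.

**Lemma 5 (duality).** For deterministic $v\in U$,
$$
\|(Q-I)[A]v\|_q\lesssim\gamma(Q)|v|. \tag{8}
$$
For any square-integrable random vector $Y$, possibly dependent on $Q$,
$$
\big|\mathbb E\,(Q-I)[A]Y\big|\lesssim\gamma(Q)\|Y\|_2,\qquad
\big|\mathbb E\,(Q-I)[A_\ell]Y\big|\lesssim(\gamma(Q)+h_\ell^\alpha)\|Y\|_2 .
$$
Under (A4), also $|\mathbb E\,(Q-I)[A_\ell-A]Y|\lesssim h_\ell^\beta\gamma(Q)\|Y\|_2$.

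*Proof.* The seminorms $v\mapsto\gamma(Q)^{-1}\|(Q-I)[A]v\|_q$ are continuous by (A2). They are pointwise bounded by (A3), since $Av=g(0)-g(v)$. The uniform boundedness principle gives (8). By (A2), it follows that
$$
\|(Q-I)[A_\ell]v\|_2\lesssim(\gamma(Q)+h_\ell^\alpha)|v|.
$$
Each of the three random operators in the statement is self-adjoint. For such an operator $D$ and a deterministic unit vector $v$,
$$
(\mathbb E\,DY,v)=\mathbb E(Y,Dv)\le\|Y\|_2\|Dv\|_2.
$$
Take the supremum over $v$. ∎

**Lemma 6 (summation).** $\sum_{\ell=0}^L(\gamma_\ell+h_\ell^\alpha)h_\ell^\beta\gamma_\ell\lesssim\Sigma_L$.

*Proof.* Cauchy–Schwarz and (A1) give $\sum h_\ell^\alpha h_\ell^\beta\gamma_\ell\lesssim\Sigma_L$. For the remaining sum, split the levels at $h_\ell^\beta=\Sigma_L$:
$$
\sum_\ell h_\ell^\beta\gamma_\ell^2\le\frac1{\Sigma_L}\sum_{h_\ell^\beta\ge\Sigma_L}h_\ell^{2\beta}\gamma_\ell^2+\sum_{h_\ell^\beta<\Sigma_L}h_\ell^\beta\lesssim\Sigma_L .
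$$
Here we used $\gamma_\ell\le1$ and the geometric decay of $h_\ell$. ∎

## 4. Proof of Theorem 1

### 4.1 Part (a)

The idea is to estimate the defect in the level-$\ell$ optimality condition,
$$
e_\ell=Z_\ell-Ig_\ell(v_\ell).
$$
This avoids second differences of $P$. Lemma 4 with $G=Ig_\ell$ gives
$$
|v_\ell-u_\ell|\le|e_\ell|. \tag{9}
$$
By (7), it suffices to prove $\|e_L\|_2\lesssim\Sigma_L$. Since $e_0=(z_{0,Q_0}-z_0)-I[g_0(u_{0,Q_0})-g_0(u_0)]$, estimate (7) also gives $\|e_0\|_2\lesssim\gamma_0\lesssim\Sigma_L$.

Fix $\ell\ge1$. In Steps 1–3, all expectations and norms $\|\cdot\|_p$ are conditional on $Q_0,\dots,Q_{\ell-1}$. By independence, the assumptions on $Q_\ell$ hold conditionally. Write $Q=Q_\ell$, $h=h_\ell$, $\gamma=\gamma_\ell$, and set
$$
E=|e_{\ell-1}|,\qquad \sigma_\ell=h^\beta\gamma+h^\alpha E,\qquad \varphi(v)=g_\ell(v)-g_{\ell-1}(v_{\ell-1}).
$$
By (5),
$$
Z_\ell-Q\varphi(PZ_\ell)=Z_{\ell-1},\qquad X_\ell:=e_\ell-e_{\ell-1}=(Q-I)\varphi(v_\ell). \tag{10}
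$$
By (7) and (9), $|v_{\ell-1}|\lesssim1+E$. Hence
$$
|\varphi(v_{\ell-1})|\lesssim Mh^\alpha(1+E). \tag{11}
$$

*Step 1: a comparison point independent of $Q$.* Let $\bar Z$ solve
$$
\bar Z-I\varphi(P\bar Z)=Z_{\ell-1},
$$
and put $\bar v=P\bar Z$. This is the optimality condition of a strongly convex problem, so $\bar Z$ exists. It is determined by the earlier levels.

Apply Lemma 4 with $G=I\varphi$ to $\bar Z$ and $Z_{\ell-1}$. Apply it also with $G=Ig_\ell$ to $\bar Z$ and $z_\ell$, noting that $\bar Z-Ig_\ell(\bar v)=e_{\ell-1}$. We obtain
$$
|\bar v-v_{\ell-1}|\le|I\varphi(v_{\ell-1})|\lesssim h^\alpha(1+E),\qquad |\bar v-u_\ell|\le E. \tag{12}
$$

*Step 2: the quadrature error at that point.* Let $R=(Q-I)\varphi(\bar v)$. Then $\mathbb ER=0$. Put $\bar w=\bar v-u_\ell$ and $w=v_{\ell-1}-u_{\ell-1}$. By (7), (9) and (12), we have $|w|,|\bar w|\le E$ and $|\bar w-w|\lesssim h^\alpha(1+E)$. Moreover,
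$$
\varphi(\bar v)=\big[g_\ell(u_\ell)-g_{\ell-1}(u_{\ell-1})\big]-A(\bar w-w)-(A_\ell-A)\bar w+(A_{\ell-1}-A)w.
$$
Apply $Q-I$. Use (A3) twice for the bracket, (8) for the second term, and (A2) for the last two terms. This gives
$$
\|R\|_q\lesssim h^\beta\gamma+\gamma h^\alpha(1+E)+h^\alpha E\lesssim\sigma_\ell.
$$

*Step 3: size and mean of the increment.* We have $\bar Z-Q\varphi(P\bar Z)=Z_{\ell-1}-R$. Comparison with (10) through Lemma 4 gives $|v_\ell-\bar v|\le|R|$. Also,
$$
X_\ell=R-(Q-I)[A_\ell](v_\ell-\bar v).
$$
Hölder's inequality and Lemma 5 now yield
$$
\|X_\ell\|_2\lesssim\sigma_\ell,\qquad |\mathbb EX_\ell|\lesssim(\gamma+h^\alpha)\sigma_\ell. \tag{13}
$$

*Step 4: summation.* We return to unconditional norms. By (13) and induction, every $e_\ell$ is square integrable. Let $\bar X_\ell$ be the conditional mean of $X_\ell$. The differences $X_\ell-\bar X_\ell$ are orthogonal martingale increments. For $n\le L$, estimate (13) and Lemma 6 therefore give
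$$
\|e_n\|_2\le\|e_0\|_2+\Big(\sum_{\ell=1}^n\|X_\ell\|_2^2\Big)^{1/2}+\sum_{\ell=1}^n\|\bar X_\ell\|_2
\le C\Sigma_L+C\sum_{\ell=1}^nh_\ell^\alpha\|e_{\ell-1}\|_2 .
$$
The discrete Gronwall inequality yields $\|e_L\|_2\le C\Sigma_L\exp(C\sum_\ell h_\ell^\alpha)\lesssim\Sigma_L$. ∎

### 4.2 Part (b)

Estimates (7) and (9)–(12), the bound on $e_0$, and the inequality $|v_\ell-\bar v|\le|R|$ did not use linearity of $g_\ell$. They remain valid under the hypotheses of (b), as does Step 4. It remains to prove (13) conditionally, with $\gamma=N^{-1/2}$ and $\beta=\alpha$.

By (11), (12) and Lipschitz continuity, $|\varphi(\bar v)|\lesssim Mh^\alpha(1+E)$. Hence $\|R\|_4\lesssim\gamma h^\alpha(1+E)\le\sigma_\ell$. Since $|X_\ell-R|\le(QM+IM)|R|$, the first bound in (13) follows.

For the second bound, Lemma 4 with $G=Q\varphi$ gives $|v_\ell-v_{\ell-1}|\le|Q\varphi(v_{\ell-1})|$. With (11), this shows that
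$$
|\varphi(v_\ell,\omega)|\lesssim M(\omega)\,(QM)\,h^\alpha(1+E).
$$
Replace the first sample $\omega_1$ of $Q$ by an independent copy $\omega_1'$, and let $v'$ be the resulting control in (10). Lemma 4 gives
$$
|v_\ell-v'|\le N^{-1}|\varphi(v_\ell,\omega_1)-\varphi(v_\ell,\omega_1')|.
$$
By symmetry in the samples, $\mathbb E\,Q\varphi(v_\ell)=\mathbb E\,\varphi(v_\ell,\omega_1)$. The control $v'$ has the law of $v_\ell$ and is independent of $\omega_1$, so $\mathbb E\,I\varphi(v_\ell)=\mathbb E\,\varphi(v',\omega_1)$. Consequently,
$$
|\mathbb EX_\ell|\le\mathbb E\big[M(\omega_1)|v_\ell-v'|\big]\lesssim N^{-1}h^\alpha(1+E)\le\gamma\sigma_\ell. \qquad ∎
$$

## 5. Proof of Theorem 2

### 5.1 The mixed difference

Fix a level $j$ and a rule $Q$, and write $h=h_j$ and $\gamma=\gamma(Q)$. Define
$$
a=z_j-z,\qquad \chi=z_Q-z,\qquad \tilde z=z+a+\chi,\qquad \Delta_{j,Q}=z_{j,Q}-\tilde z,
$$
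$$
\rho=P(z+a+\chi)-P(z+a)-P(z+\chi)+Pz .
$$
Telescoping in (2) gives
$$
\hat z_L-z_L=(z_{0,Q_0}-z_0)+\sum_{\ell=1}^L\big(\Delta_{\ell,Q_\ell}-\Delta_{\ell-1,Q_\ell}\big). \tag{14}
$$
Also, $|\hat u_L-u|\le|\hat z_L-z_L|+Ch_L^\alpha$ by (7).

Let $r=Qg_j(P\tilde z)-\tilde z$. Lemma 4 with $G=Qg_j$ gives $|\Delta_{j,Q}|\le(1+2QM)|r|$. The optimality conditions give
$$
\chi=(Q-I)g(u)-Q[A](u_Q-u). \tag{15}
$$
Substitute $\tilde z=Ig_j(u_j)+\chi$ and $P\tilde z-u_j=u_Q-u+\rho$ into the definition of $r$. The result is
$$
r=(Q-I)[g_j(u_j)-g(u)]-Q[A_j-A](P\tilde z-u_j)-Q[A]\rho. \tag{16}
$$
Since $|P\tilde z-u_j|\le|\chi|$, assumptions (A2), (A3) and estimate (7) imply, for a fixed $p\in(2,q)$,
$$
\|\Delta_{j,Q}\|_2\lesssim h^\beta\gamma+\|Q[A]\rho\|_p. \tag{17}
$$

### 5.2 Part (a)

Here $P$ is the identity and $\rho=0$. Thus $\Delta=\Delta_{j,Q}$ satisfies $\|\Delta\|_2\lesssim h^\beta\gamma$. We show that its mean is smaller.

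Taking expectations in (15) gives
$$
(1+I[A])\,\mathbb E\chi=-\mathbb E\,(Q-I)[A]\chi.
$$
Since $I[A]$ is positive semidefinite, Lemma 5 and (7) give $|\mathbb E\chi|\lesssim\gamma^2$. By (16),
$$
\mathbb Er=-I[A_j-A]\,\mathbb E\chi-\mathbb E\,(Q-I)[A_j-A]\chi,
$$
so $|\mathbb Er|\lesssim h^\beta\gamma^2$, again by Lemma 5.

Finally, $\Delta+Q[A_j]\Delta=r$. Therefore
$$
(1+I[A_j])\,\mathbb E\Delta=\mathbb Er-\mathbb E\,(Q-I)[A_j]\Delta,
$$
and Lemma 5 gives $|\mathbb E\Delta|\lesssim(\gamma+h^\alpha)h^\beta\gamma$.

The summands in (14) are independent, and $h_{\ell-1}\lesssim h_\ell$. Separating their means from their centred parts and using Lemma 6, we obtain
$$
\|\hat z_L-z_L\|_2\lesssim\Sigma_L+\sum_{\ell=1}^L(\gamma_\ell+h_\ell^\alpha)h_\ell^\beta\gamma_\ell\lesssim\Sigma_L. \qquad ∎
$$

### 5.3 Part (b)

Now $P$ acts by pointwise clipping. Clipping is 1-Lipschitz, so
$$
|\rho(x)|\le2\min(|a(x)|,|\chi(x)|).
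$$
If $z(x)$ is farther than $|a(x)|+|\chi(x)|$ from both bounds, all four arguments lie in one affine piece of the clipping function, and $\rho(x)=0$. Condition (N$_\kappa$) therefore gives
$$
|\rho|_1\lesssim m_\kappa(|a|_\infty,|\chi|_\infty).
$$
By (B), $|a|_\infty\lesssim h^\beta$. By (15), (B) and (7), the variable $\Theta=|\chi|_\infty/\gamma$ is bounded in $L^{p'}$ for every $p'<q$, uniformly in $Q$. Hence
$$
|\rho|_1\lesssim(1+\Theta)\,m_\kappa(h^\beta,\gamma).
$$

This $L^1$ bound suffices because $A$ is smoothing. Indeed, $(A\rho,v)=(\rho,Av)\le M|\rho|_1|v|$ for all $v$, so $|Q[A]\rho|\le(QM)|\rho|_1$. Since $h^\beta\gamma\le m_\kappa(h^\beta,\gamma)$, estimate (17) yields
$$
\|\Delta_{j,Q}\|_2\lesssim m_\kappa(h^\beta,\gamma).
$$
Apply the triangle inequality in (14). Its first term is $O(\gamma_0)$, and $\gamma_0\lesssim m_\kappa(h_0^\beta,\gamma_0)$. ∎

This argument is consistent with the numerical observation in [1]. The mixed difference of the controls contains $\rho$ itself, whose $L^2$ norm need not have product decay. The mixed difference of the adjoints involves only $A\rho$.

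## 6. Proof of Theorem 3

### 6.1 The example

Let $U=L^2(0,1)$, and let $\xi$ take the values $\frac12$ and $\frac32$ with equal probability. The state solves
$$
-\xi^{-1}y''=12\int_0^1v\,dx\quad\text{in }(0,1),\qquad y(0)=y(1)=0.
$$
We observe $\int_0^1y\,dx\in H=\mathbb R$. Take $\nu=y_d=100$, $s_*=80/81$, and
$$
K=\{v:\ v(x)\le s_*+x^{1/\kappa}\ \text{a.e.}\}.
$$
This is an instance of the model problem of [1].

Put $\delta_\ell=h_\ell^2=4^{-\ell-1}$, $t_\ell=1-\delta_\ell$ and $t_{-1}=0$, so that $t_\ell-t_{\ell-1}=3\delta_\ell$. Linear elements on the uniform mesh are nodally exact for this equation. The trapezoidal error formula gives $Tv=\xi\int v$ and $T_\ell v=\xi t_\ell\int v$. Thus $g_\ell(v)$ is the constant function
$$
g_\ell(v)=\xi t_\ell-\tfrac1{100}\xi^2t_\ell^2\int_0^1 v\,dx.
$$

The unconstrained minimizer is the constant $s_*$. It is feasible, so $u=z=s_*$, and (N$_\kappa$) holds. Conditions (A1)–(A4) hold with $\alpha=\beta=2$. Condition (B) holds because all the functions it bounds are constant in $x$.

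For a Monte Carlo rule $Q$, put $\theta=Q\xi-1\in[-\frac12,\frac12]$. Then
$$
k=k(\theta):=\frac{Q\xi^2}{100}=\frac{5/4+2\theta}{100}\in\Big[\frac1{400},\frac9{400}\Big].
$$
The function $z_{\ell,Q}$ is the constant $s(t_\ell,\theta)$, where for $0\le t\le1$ the number $s=s(t,\theta)\in[0,\frac32]$ solves
$$
s+kt^2\Psi(s)=t(1+\theta),\qquad \Psi(s)=\int_0^1\min(s,s_*+x^{1/\kappa})\,dx. \tag{18}
$$
On this range, $\Psi'(s)=1-(s-s_*)_+^\kappa\in[0,1]$. The implicit function theorem shows that $s$ is $C^1$.

### 6.2 Comparison with the unconstrained problem

Let $s^0(t,\theta)=t(1+\theta)/(1+kt^2)$, so that $s^0(1,0)=s_*$. Then
$$
\partial_ts^0=\frac{(1+\theta)(1-kt^2)}{(1+kt^2)^2}\in[0.46,\,1.5],\qquad \partial_\theta\partial_ts^0\ge\frac14. \tag{19}
$$
The last inequality follows from
$$
\partial_\theta\log\partial_ts^0=\frac1{1+\theta}-\frac{t^2}{50}\Big(\frac1{1-kt^2}+\frac2{1+kt^2}\Big)\ge0.6.
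$$
Integrating in $t$ gives $\partial_\theta s^0\ge t/4$. In particular, if $\theta\le0$, then $s^0\le s_*$ and hence $s=s^0$.

For general $\theta$, the inequality $\Psi(s)\le s$ and (18) imply $s\ge s^0$, and then $\Psi(s)\le s^0$. Differentiating (18) gives
$$
\frac32\ge\partial_ts=\frac{1+\theta-2kt\Psi(s)}{1+kt^2\Psi'(s)}\ge\partial_ts^0\cdot\frac{1+kt^2}{1+kt^2\Psi'(s)}>0 .
$$
It follows that
$$
\partial_t(s-s^0)\gtrsim t^2(s^0-s_*)_+^\kappa. \tag{20}
$$

Let $\theta_\ell=Q_\ell\xi-1$. These variables are independent and symmetric, with variance $1/(4N_\ell)$. The function $\hat z_L$ is a constant $\hat s$, and $0\le\hat s\le\frac32$ by the bounds on $\partial_ts$. For $x\ge\frac12$,
$$
|\hat u_L(x)-s_*|\ge\min(|\hat s-s_*|,2^{-1/\kappa}).
$$
Therefore
$$
|\hat u_L-u|\gtrsim|\hat s-s_*|. \tag{21}
$$

Next, decompose
$$
\hat s-s_*=-\big(s_*-s^0(t_L,0)\big)+\sum_{\ell=0}^LW_\ell,\qquad s_*-s^0(t_L,0)\asymp\delta_L, \tag{22}
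$$
where $W_\ell=W_\ell^0+W_\ell^1$ and
$$
W_\ell^0=\int_{t_{\ell-1}}^{t_\ell}\big[\partial_ts^0(t,\theta_\ell)-\partial_ts^0(t,0)\big]dt,\qquad
W_\ell^1=\int_{t_{\ell-1}}^{t_\ell}\partial_t(s-s^0)(t,\theta_\ell)\,dt .
$$
We need three facts.

1. By (19), $W_\ell^0$ has the sign of $\theta_\ell$, and $|W_\ell^0|\gtrsim\delta_\ell|\theta_\ell|$. Taylor's formula in $\theta$ gives $|\mathbb EW_\ell^0|\lesssim\delta_\ell/N_\ell$.

2. By (20), $W_\ell^1\ge0$, and $W_\ell^1=0$ when $\theta_\ell\le0$. Hence $W_\ell$ has the sign of $\theta_\ell$, and $|W_\ell|=|W_\ell^0|+W_\ell^1$.

3. If $N_\ell\le16^{\ell-3}$, then
$$
\mathbb EW_\ell^1\gtrsim\delta_\ell N_\ell^{-\kappa/2}\gtrsim\delta_\ell^{1+\kappa}. \tag{23}
$$

To prove (23), note that $2N_\ell\theta_\ell$ is a sum of $N_\ell$ independent signs, whose fourth moment is at most $3N_\ell^2$. By the Paley–Zygmund inequality and symmetry, the event $\theta_\ell\ge1/(4\sqrt{N_\ell})$ has probability at least $3/32$.

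On this event, the condition on $N_\ell$ gives $\theta_\ell\ge64\delta_\ell$. It also forces $\ell\ge3$, so $[t_{\ell-1},t_\ell]\subset[\frac34,1]$. For $t$ in this interval, (19) yields
$$
s^0(t,\theta_\ell)-s_*\ge\tfrac3{16}\theta_\ell-6\delta_\ell\ge\tfrac3{32}\theta_\ell.
$$
Integrating (20) proves (23).

### 6.3 Part (a)

For $N_\ell=16^{L-\ell}$ we have $\delta_\ell\gamma_\ell=\delta_L$ and $\sum_\ell\delta_\ell/N_\ell\lesssim\delta_L$. Estimate (23) applies whenever $\ell\ge(L+3)/2$. Taking expectations in (22) gives
$$
\mathbb E\hat s-s_*\ge c\sum_{(L+3)/2\le\ell\le L}\delta_\ell\gamma_\ell^\kappa-C\delta_L .
$$
For $\kappa=1$, the sum has order $L4^{-L}$. For $\kappa<1$, its first term has order $2^{-(1+\kappa)L}$. In both cases it dominates $\delta_L$ for large $L$, and (21) gives the lower bound.

For the upper bound, observe that $m_\kappa(\delta_\ell,\gamma_\ell)=\delta_L^\kappa\min(\delta_\ell,\gamma_\ell)^{1-\kappa}$. The sum of these terms has the stated order, and Theorem 2(b) applies. ∎

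### 6.4 Part (b)

Each of the events $W_\ell>0$ and $W_\ell<0$ has probability at most $\frac12$. Applying Cauchy–Schwarz to the positive and negative parts gives $(\mathbb EW_\ell)^2\le\frac12\mathbb EW_\ell^2$. By independence and (21),
$$
\sum_{\ell=0}^L\mathbb EW_\ell^2\le2\operatorname{Var}\hat s\lesssim\varepsilon^2. \tag{24}
$$
Facts 1 and 2 at level $0$ give $N_0\gtrsim\varepsilon^{-2}$. This is the first term of the claimed bound.

By (21), (22) and (24), $\delta_L\lesssim\sqrt{L+1}\,\varepsilon$. Either $\delta_L\le\varepsilon$ or $L+1\le\log_4(1/\varepsilon)$. In both cases $\delta_L\lesssim\varepsilon|\log\varepsilon|^{1/2}$, which gives the third term.

Since $\delta_L^\kappa\sqrt{L+1}$ is bounded, we also have $\delta_L^{1+\kappa}\le C_1\varepsilon$. By (23) and (24), after enlarging $C_1$, every level $\ell\le L$ with $N_\ell\le16^{\ell-3}$ satisfies $\delta_\ell^{1+\kappa}\le C_1\varepsilon$.

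For small $\varepsilon$, let $\ell$ be the largest index with $\delta_\ell^{1+\kappa}>C_1\varepsilon$. Then
$$
\ell<L,\qquad \delta_\ell\asymp\varepsilon^{1/(1+\kappa)},\qquad N_\ell>16^{\ell-3}\asymp\delta_\ell^{-2}.
$$
Thus $N_\ell h_\ell^{-d}\gtrsim\varepsilon^{-(2+d/2)/(1+\kappa)}$, which is the second term. ∎

## 7. Complexity

We use the cost model of [1]. Rules with $N$ nodes and $\gamma=N^{-\eta}$ are available, and a level-$\ell$ problem with $N$ nodes costs $O(Nh_\ell^{-d})$. We assign the same cost to (4), which differs only by a linear term. Forming that term takes one coarse state solve and one coarse adjoint solve per node.

**Corollary 7.** Root-mean-square error $O(\varepsilon)$ is attained with the following work.

(a) For the recentred estimator with any $K$, and for the combination estimator under Theorem 2(a), the work is
$$
\lesssim\ \varepsilon^{-d/\alpha}+\varepsilon^{-1/\eta}\cdot
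\begin{cases}1,&\beta>\eta d,\\ |\log\varepsilon|^{1+1/(2\eta)},&\beta=\eta d,\\ \varepsilon^{-(\eta d-\beta)/(\eta\alpha)},&\beta<\eta d.\end{cases}
$$

(b) Under Theorem 2(b) with $\kappa=1$ and $\beta>\eta d$, the work is $O(\varepsilon^{-1/\eta})$.

(c) Under Theorem 2(b) with $\beta=\alpha$, the work is $O(\varepsilon^{-\lambda_\kappa})$ up to logarithmic factors, where
$$
\lambda_\kappa=\max\Big\{\frac1\eta,\ \frac d\alpha,\ \frac{1/\eta+d/\alpha}{1+\kappa}\Big\}.
$$

*Proof.* Choose the least $L$ with $h_L^\alpha\le\varepsilon$. Rounding sample sizes up adds at most $\sum_\ell h_\ell^{-d}\lesssim\varepsilon^{-d/\alpha}$ to the work.

(a) Use the standard allocation (cf. [15]):
$$
F=\sum_{\ell=0}^Lh_\ell^{2(\beta-\eta d)/(2\eta+1)},\qquad
N_\ell=\big\lceil(F\varepsilon^{-2})^{1/(2\eta)}h_\ell^{(2\beta+d)/(2\eta+1)}\big\rceil.
$$
Then $\Sigma_L\le\varepsilon$, and the work before rounding is $\varepsilon^{-1/\eta}F^{1+1/(2\eta)}$. Evaluating $F$ gives the three cases.

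(b) Take $N_\ell=\lceil\varepsilon^{-1/\eta}h_\ell^s\rceil$ with $d<s<\beta/\eta$. Then $\sum h_\ell^\beta\gamma_\ell\le\varepsilon\sum h_\ell^{\beta-\eta s}\lesssim\varepsilon$. The work is $O(\varepsilon^{-1/\eta})$, since $s>d$ and $d/\alpha<1/\eta$.

(c) Put $\varepsilon'=\varepsilon/(L+1)$ and $\delta=h_\ell^\alpha$. For small $\varepsilon$, we have $\delta\in[\varepsilon',1]$. Take
$$
N_\ell=\big\lceil\min\{\delta^\kappa/\varepsilon',\,(\delta/\varepsilon')^{1/\kappa}\}^{1/\eta}\big\rceil.
$$
Then $m_\kappa(\delta,\gamma_\ell)\le\varepsilon'$. Before rounding, the logarithm of the level cost is piecewise linear in $\log\delta$. Its maximum is therefore attained at $\delta=1$, $\delta=\varepsilon'$ or $\delta=(\varepsilon')^{1/(1+\kappa)}$. These points give the three terms of $\lambda_\kappa$. ∎

Theorem 3(b) shows that $\lambda_\kappa$ cannot be lowered for Monte Carlo with $\alpha=2$.

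Part (a) saves a factor $|\log\varepsilon|^{1/(2\eta)}$ in the sampling work obtained from (3), in all three regimes. In the critical case, the arXiv version of [1] prints the logarithmic exponent $1/\eta$, but the work estimate in its proof evaluates to $1+1/\eta$. The comparison is with the latter.

## 8. Scope of the hypotheses

**Conditions (B) and (N$_1$).** Consider distributed control and observation for a Dirichlet diffusion problem on a convex polyhedral domain $D\subset\mathbb R^d$, $d\le3$. Assume that the coefficients are uniformly positive and uniformly bounded in $W^{1,\infty}$. Use linear elements on quasi-uniform meshes and Monte Carlo rules. Then $\alpha=2$.

The first two conditions in (B) follow from $H^2$ regularity, the Monte Carlo estimate in $H^2$, and the embedding $H^2\subset L^\infty$. For the third, write
$$
\nu(z_\ell-z)=I\big[(T_\ell-T)(y_d-Tu)\big]+I\big[T_\ell(Tu-T_\ell u_\ell)\big].
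$$
An inverse estimate shows that $T_\ell:L^2\to L^\infty$ is uniformly bounded, so the last term is $O(h_\ell^2)$ in $L^\infty$. The first term is the finite element error for the linear adjoint equation. It is $O(h_\ell^\beta)$ in $L^\infty$ for every $\beta<2$ whenever the standard pointwise estimates for solutions in all $W^{2,p}$, $p<\infty$, apply uniformly in $\omega$ [16, Ch. 8].

Condition (N$_1$) holds, for example, if the bounds are constant, $z\in C^1(\overline D)$, and $z$ meets the bounds only at interior points where $\nabla z\ne0$. Under these conditions, Corollary 7(b) gives work $O(\varepsilon^{-2})$ for the unmodified estimator with box constraints.

**Nonsmooth penalties.** The proof of Theorem 1 uses only firm nonexpansiveness of $P$. It therefore also covers any proper, lower semicontinuous, convex penalty, such as an $L^1$ control cost, with $P$ replaced by the corresponding proximal map.

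**Limitations.** As in [1], the subproblems are solved exactly and their cost is a hypothesis. The recentred method processes the levels in order, whereas the problems in (2) can be solved in parallel.
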